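\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ch}{\mathsf{s}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\renewcommand{\arraystretch}{1.4}

\title[A direct proof of the dualities $X=K$]{A direct proof of the quantized Howe-type dualities $X=K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

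\begin{abstract}
Gerber, Ion, Lecouvey and Lenart identified the one-dimensional sums of column
Kirillov-Reshetikhin crystals, in seven classical affine types, with
Kostka-Foulkes polynomials of a Howe dual root system. We give a direct proof,
which uses no Macdonald or Koornwinder polynomials, no Hecke algebras and no
affine Demazure modules. The generating functions of the two sides satisfy the
same $q$-difference equation, one by a count of crystal strings and the other by
the residue theorem. Their leading coefficients are the same generating functions
in the previous rank, and an induction concludes. One computation covers the six
types other than type $A$. In type $A_{2n-1}^{(2,\dagger)}$ the identity requires
counting vertices up to a diagram automorphism, and we determine both counts.
\end{abstract}

\maketitle

\section*{Introduction}

Weight multiplicities have a $q$-analogue due to Lusztig \cite{Lus}, the
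Kostka-Foulkes polynomials $K$. Tensor product multiplicities have one too, the
one-dimensional sums $X$, which count highest weight vertices in a product of
Kirillov-Reshetikhin (KR) crystals according to their energy. Howe duality matches
the two kinds of multiplicities, and an $X=K$ theorem matches their $q$-analogues.
Nakayashiki and Yamada \cite{NY} proved such a theorem in type $A$. For the other
classical types, results in large rank were obtained in \cite{LOS} and \cite{CKL}.
Recently Gerber, Ion, Lecouvey and Lenart \cite{GILL} treated column crystals in
every rank, by means of Koornwinder polynomials.

\medskip

Our purpose is to give a simpler proof of their result. For a partition $\la$ in
the rectangle $(m^n)$, put $\wh\la=(n-\la'_m,\dots,n-\la'_1)$. Let $p=q^{1/2}$ and
$\omega=(\frac12,\dots,\frac12)\in\R^m$, and let $\gamma^*$ be the vector $\gamma$
with the sign of its last coordinate changed. The other notation is recalled in
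Section~\ref{sec:back}.

\begin{maintheorem}[{\cite[Theorems 3.1, 4.1, 5.1, 6.3, 6.7, 7.1, 8.1]{GILL}}]
The identities of Table~\ref{table} hold for all $\la,\mu\subseteq(m^n)$.
\end{maintheorem}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Affine type & Ends $(S,T)$ & Identity\\
\hline
$A_{n-1}^{(1)}$ & & $X_{\la,\mu}=K^{A_{m-1}}_{\la',\mu'}(q)$\\
$A_{2n-1}^{(2)}$ & $(\sD,\sC)$ & $X_{\la,\mu}=K^{C_m}_{\wh\la,\wh\mu}(q,q)$\\
$C_n^{(1)}$ & $(\sC,\sC)$ & $X_{\la,\mu}=K^{C_m}_{\wh\la,\wh\mu}(0,q)
 =K^{D_m}_{\wh\la+2\omega,\wh\mu+2\omega}(q)-K^{D_m}_{\wh\la+2\omega,(\wh\mu+2\omega)^*}(q)$\\
$A_{2n}^{(2)}$ & $(\sB,\sC)$ & $X_{\la,\mu}=K^{B_m}_{\wh\la+\omega,\wh\mu+\omega}(p,q)$\\
$D_{n+1}^{(2)}$ & $(\sB,\sB)$ & $X_{\la,\mu}=(-1)^{|\la|+|\mu|}K^{B_m}_{\wh\la,\wh\mu}(-p,q)$\\
$A_{2n}^{(2,\dagger)}$ & $(\sC,\sB)$ & $X_{\la,\mu}=K^{D_m}_{\wh\la+\omega,\wh\mu+\omega}(q)$ if $|\la|+|\mu|$ is even,\\
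 & & $X_{\la,\mu}=K^{D_m}_{\wh\la+\omega,(\wh\mu+\omega)^*}(q)$ if $|\la|+|\mu|$ is odd\\
$A_{2n-1}^{(2,\dagger)}$ & $(\sC,\sD)$ & $\overline X_{\la,\mu}=K^{D_m}_{\wh\la,\wh\mu}(q)$\\[2pt]
\hline\\
\end{tabular}
\caption{The seven dualities.}\label{table}
\end{table}

In the last row, the bar means that two vertices exchanged by the diagram
automorphism are counted once. This convention is not stated in \cite{GILL}, and
the identity is false without it (Section~\ref{sec:ex}). The count of all vertices
is given in \eqref{eq:all} below.

The present proof differs from that of \cite{GILL} in three ways.
\begin{enumerate}
\item In \cite{GILL}, the graded character of the crystal is first identified with
a Koornwinder polynomial at $t=0$. This rests on \cite{LNSSS2} in untwisted types,
on \cite{Ion} and \cite{ST} in twisted types, and on an extension of \cite{Ion} in
the dagger types. We need no such identification. From the theory of KR crystals we
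take only the path model of a single column, the connectedness of tensor products,
and the existence of the combinatorial $R$-matrix.
\item The passage to $K$ is made in \cite{GILL} through Mimachi's expansion of the
dual Cauchy kernel \cite{Mim} and the Hall-Littlewood limits of Koornwinder
polynomials \cite{RW}. We sum the residues of one rational function of one
variable, and arrive directly at the alternating sum that defines $K$.
\item The types are treated one at a time in \cite{GILL}. Here they enter only
through two scalar factors, one for each end of the Dynkin diagram.
\end{enumerate}

Several ideas are borrowed. The use of the dual Cauchy kernel to connect $X$ and
$K$ comes from \cite{GILL}. Sorting paths by initial direction to obtain Demazure
recursions is due to Littelmann \cite{L94}. Naito and Sagaki \cite{NS08} expressed
the energy through initial directions of paths of shape $\mu$, and the
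corresponding recursions in untwisted types appear in \cite[Appendix A]{LNSSS3}.
We replace that theory by the short Lemma~\ref{lem:string}, with a definition
modeled on the keys of Lascoux and Sch\"utzenberger \cite{LS}. Our difference
operator is a $t=0$ limit of Koornwinder's \cite{Koo}, and it is obtained by
symmetrization as in \cite{Nou}. Identity \eqref{eq:kernel} is a degenerate form of
the kernel identity of \cite{Mim}; see also \cite{KNS}. Lemma~\ref{lem:rank} is a
counterpart of a known property of the leading coefficients of Koornwinder
polynomials, and the folding in Section~\ref{sec:fold} follows \cite{NS01}. None
of the results mentioned in this paragraph is assumed.

\medskip

Section~\ref{sec:back} fixes the notation and states the two results we quote.
Section~\ref{sec:crystal} deals with the crystal side. Section~\ref{sec:kernel}
contains the residue computation and the induction. The rows of Table~\ref{table}
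are read off in Section~\ref{sec:XK}. We end with two examples and a comment on the
types missing from the table.

\section{Background on root systems and crystals}\label{sec:back}

\subsection{Root systems and Kostka-Foulkes polynomials}

Let $v_1,\dots,v_n$ be the standard basis of $\R^n$. We extend the scalar product
to $\R^n\oplus\R\delta$ by making $\delta$ orthogonal to everything. The simple
roots include $\alpha_i=v_i-v_{i+1}$ for $0<i<n$. In type $A_{n-1}^{(1)}$ we add
$\alpha_0=\delta+v_n-v_1$. In the six other types we add $\alpha_0$ and $\alpha_n$,
according to the letters $S$ and $T$ of Table~\ref{table}. We also attach a function
$\beta$ to each letter.
\[
\begin{array}{lccc}
\hline
 & \sB & \sC & \sD\\
\hline
\alpha_0\ \text{(letter $S$)} & \frac12\delta-v_1 & \delta-2v_1 & \delta-v_1-v_2\\
\alpha_n\ \text{(letter $T$)} & v_n & 2v_n & v_{n-1}+v_n\\
\beta(z) & (1-z^{-1})^{-1} & (1-z^{-2})^{-1} & 1\\
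\hline
\end{array}
\]
These affine root systems are defined for $n\ge1$, with $n\ge 2$ in type $A$ or when
a letter is $\sD$. Let $r_i$ be the reflection in $\alpha_i$. Modulo $\delta$, the
$r_i$ generate a finite group $W=W_n$, which is the symmetric group in type $A$ and
the group of signed permutations otherwise. Some linear combination of the coroots
$\alpha_i^\vee$, with positive coefficients, vanishes on $\R^n\oplus\R\delta$.

It is enough to prove the theorem for real $q$ with $0<q<1$, so we fix such a $q$.
We write $x^{\nu+c\delta}=q^cx_1^{\nu_1}\cdots x_n^{\nu_n}$.

For a classical root system of rank $m$ (or $A_{m-1}$), the Kostka-Foulkes
polynomials are
\[
K_{\nu,\gamma}(u,q)=\sum_w\det(w)\,\cP_{u,q}\bigl(w(\nu+\rho)-\gamma-\rho\bigr),
\qquad
\sum_\eta\cP_{u,q}(\eta)\,y^\eta=\prod_{\alpha>0}\frac1{1-q_\alpha y^\alpha}.
\]
Here $w$ runs over its Weyl group, and $q_\alpha=u$ if $\alpha$ is $v_j$ or $2v_j$,
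while $q_\alpha=q$ otherwise. There is no $u$ in types $A$ and $D$. By the symmetry
of the Dynkin diagram, $K^{D_m}_{\nu^*,\gamma}=K^{D_m}_{\nu,\gamma^*}$.

\subsection{Column crystals and one-dimensional sums}

The column of height $k$ is the KR crystal $B(\varpi)$ whose extremal weights are
the $W$-orbit of $\varpi=(1^k,0^{n-k})$. In type $A$, the column of height $n$ is a
single vertex. In type $D_{n+1}^{(2)}$, it is the tensor square of the spin crystal
$B(\frac12,\dots,\frac12)$, as the classical decomposition given in \cite{GILL}
requires. The product of the columns of $\mu$ is thus
\[
B_\mu=B(\varpi_1)\otimes\dots\otimes B(\varpi_r),\qquad \varpi_1+\dots+\varpi_r=\mu,
\]
with each $\varpi_j$ a partition or $(\frac12,\dots,\frac12)$. We use Kashiwara's
convention for tensor products. The affinization $\wh B$ of a crystal $B$ is
$B\times\R$, where $(b,c)$ has weight $\wt(b)+c\delta$ and $f_i$ lowers weights by
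$\alpha_i$.

Recall Littelmann's root operators on Lakshmibai-Seshadri paths \cite{L95}. Given
a path $\pi$, put $h(t)=\langle\pi(t),\alpha_i^\vee\rangle$. Then
$\varepsilon_i(\pi)=-\min h$. The operator $f_i$ applies $r_i$ to the portion of
$\pi$ between the last time at which $h=\min h$ and the next time at which
$h=\min h+1$. Let $\pi_\nu$ be the straight path $t\mapsto t\nu$.

\begin{theorem}[Naito-Sagaki \cite{NS03,NS06}]\label{th:paths}
Consider the paths generated by the root operators from the $\pi_\nu$ with
$\nu\in W\varpi+\R\delta$. Modulo $\delta$ they form the crystal $B(\varpi)$.
Recording also the $\delta$-coordinate of the endpoint identifies them with
$\wh B(\varpi)$.
\end{theorem}

All directions of these paths lie in $W\varpi+\R\delta$.

\begin{theorem}[\cite{AK}, {\cite[\S\S10--11]{Kas}}]\label{th:R}
Any tensor product of crystals $B(\varpi)$ is connected. There is a
weight-preserving crystal isomorphism
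$R:\wh B(\varpi)\otimes\wh B(\varpi')\to\wh B(\varpi')\otimes\wh B(\varpi)$ that
sends $\pi_\nu\otimes\pi_{\nu'}$ to $\pi_{\nu'}\otimes\pi_\nu$ whenever
$(\nu,\nu')\equiv(\varpi,\varpi')$ modulo $\delta$.
\end{theorem}

By the action of the Weyl group on crystals, $R$ also swaps the two straight paths
when $(\nu,\nu')\equiv(w\varpi,w\varpi')$ with $w\in W$. By connectedness, this
determines $R$. Hence $R$ does not depend on the labeling of the nodes, and it
commutes with diagram automorphisms. In particular, both theorems apply to the
dagger types, which come from the standard ones by the map
$v_i\mapsto\frac12\delta-v_{n+1-i}$. Uniqueness also shows that $R$ has the form
\[
R\bigl((b,c)\otimes(b',c')\bigr)=(\tilde b',c'-H)\otimes(\tilde b,c+H),
\qquad H=H(b\otimes b').
\]
The function $H$ is the local energy. The energy of
$b=b_1\otimes\dots\otimes b_r\in B_\mu$ is
\begin{equation}\label{eq:D}
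D(b)=\sum_{i<j}H\bigl(b_i\otimes b_j^{(i+1)}\bigr)+\sum_jd\bigl(b_j^{(1)}\bigr),
\end{equation}
where $b_j^{(i)}$ is the factor $b_j$ moved leftwards to position $i$ by
$R$-matrices. For a single path $\pi$ with initial direction $\iota(\pi)$, we define
$d(\pi)$ as the $\delta$-coordinate of $\pi(1)-\iota(\pi)$. We check in
Section~\ref{sec:general} that $d$ is the customary energy of a column. So
\eqref{eq:D} is the usual energy \cite{HKOTT}, with the sign and normalization that
make it nonnegative and zero in weight $\mu$. A $0$-arrow has degree $\frac12$ when
$S=\sB$, and degree $1$ otherwise.

The one-dimensional sum $X_{\la,\mu}$ is the sum of $q^{D(b)}$ over the classical
highest weight vertices $b\in B_\mu$ of weight $\la$.

\section{Initial directions and exchange relations}\label{sec:crystal}

\subsection{The initial direction of a tensor product}

Let $b\in\wh B(\varpi_1)\otimes\dots\otimes\wh B(\varpi_r)$. Move its $j$th factor to
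the front by $R$-matrices, and let $\iota_j(b)$ be the initial direction of the path
that arrives there. We put
\[
\iota(b)=\iota_1(b)+\dots+\iota_r(b).
\]
If the $j$th factor is $(b_j,c_j)$, then the $\delta$-coordinate of $\iota_j(b)$ is
$c_j-\sum_{i<j}H(b_i\otimes b_j^{(i+1)})-d(b_j^{(1)})$. Summing over $j$ shows that
$\iota$ is well defined on $\wh B_\mu$, and that
\begin{equation}\label{eq:energy}
D(b)\ \text{is the $\delta$-coordinate of}\ \wt(b)-\iota(b).
\end{equation}
Let $P_\mu$ be the convex hull of $W\mu$.

\begin{lemma}\label{lem:string}
Let $b\in\wh B_\mu$, and let $i$ be any node.
\begin{enumerate}
\item[(a)] If $\varepsilon_i(b)=0$, then $\langle\iota(b),\alpha_i^\vee\rangle\ge0$.
\item[(b)] If $f_ib\ne0$, then either $\iota(f_ib)=\iota(b)$, or $\varepsilon_i(b)=0$
and $\iota(f_ib)=r_i\iota(b)$.
\item[(c)] Modulo $\delta$, we have $\iota(b)\in W\mu$ and $\wt(b)\in P_\mu$, and every
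face of $P_\mu$ that contains $\wt(b)$ contains $\iota(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a single path, (a) and (b) follow from the description of $\varepsilon_i$ and
$f_i$. Indeed, $f_i$ changes the initial direction only if the last minimum of $h$ is
at $t=0$. The tensor product rule gives
$\varepsilon_i(b_1\otimes b')\ge\varepsilon_i(b_1)$, with equality when $f_i$ acts on
$b_1$. Since $R$ is an isomorphism, (a) and (b) hold for each $\iota_j$. Summing
gives (a) for $\iota$, and also (b) when $\varepsilon_i(b)>0$.

When $\varepsilon_i(b)=0$, we get $\iota(f_ib)=\iota(b)-k\alpha_i$ with
$0\le k\le N=\langle\iota(b),\alpha_i^\vee\rangle$. Hence
\begin{equation}\label{eq:norm}
|\iota(f_ib)|^2=|\iota(b)|^2-k(N-k)\,|\alpha_i|^2\le|\iota(b)|^2 .
\end{equation}
So the set $Z\subseteq B_\mu$ on which $|\iota|$ is minimal is stable under every
$f_i$. It is a union of lower ends of $i$-strings, so
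$\sum_{b\in Z}\langle\wt(b),\alpha_i^\vee\rangle\le0$, with equality only if these
strings are complete. As a positive combination of the $\alpha_i^\vee$ vanishes,
equality holds for every $i$. Thus $Z$ is also stable under the $e_i$, and $Z=B_\mu$
by connectedness. Now \eqref{eq:norm} forces $k=0$ or $k=N$, which proves (b).

We have $\iota(\pi_{\varpi_1}\otimes\dots\otimes\pi_{\varpi_r})=\mu$, so (b) and
connectedness give $\iota(b)\in W\mu$ modulo $\delta$. For a linear form $\ell$ on
$\R^n$, we have
\[
\ell(\wt(b))\le\sum_j\max\ell(W\varpi_j)=\max\ell(W\mu).
\]
If equality holds, then every direction of every factor maximizes $\ell$ on its
orbit, in whichever order the factors are arranged. In particular each $\iota_j(b)$
does, and so $\ell(\iota(b))=\max\ell(W\mu)$.
\end{proof}

By (b) and \eqref{eq:energy}, $D$ is constant on classical components. We now define
\begin{equation}\label{eq:A}
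A_\nu=\sum_{b\in\wh B_\mu,\ \iota(b)=\nu}x^{\wt(b)},\qquad\text{so that}\qquad
\sum_{\nu\in W\mu}A_\nu=\sum_{b\in B_\mu}q^{D(b)}x^{\wt(b)}.
\end{equation}

\subsection{Exchange families}

From now on until Section~\ref{sec:A}, the type is one of the six pairs $(S,T)$ of
Table~\ref{table}. We introduce involutions $s_0,\dots,s_n$ of $\R^n\oplus\R\delta$
fixing $\delta$, and rational functions $\beta_0,\dots,\beta_n$, as follows.
\[
\begin{array}{llll}
\hline
i & s_i & \beta_i & \nu\ \text{is called $i$-positive if}\\
\hline
0 & v_1\mapsto\delta-v_1 & \beta_S(p/x_1) & \nu_1<0\\
0<i<n & v_i\leftrightarrow v_{i+1} & (1-x_{i+1}/x_i)^{-1} & \nu_i>\nu_{i+1}\\
n & v_n\mapsto-v_n & \beta_T(x_n) & \nu_n>0\\
\hline
\end{array}
\]
Thus $s_0$ acts on Laurent polynomials by $x_1\mapsto q/x_1$. At an end of kind $\sD$,
the map $s_i$ is a diagram automorphism and $\beta_i=1$. In every other case
$s_i=r_i$, $\beta_i=(1-x^{-\alpha_i})^{-1}$ and $\beta_i+s_i\beta_i=1$.

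The next definition makes sense for every $n\ge0$, whether or not there is a crystal
in that rank.

\begin{definition}
Let $\mu$ be a partition with at most $n$ parts. An \emph{exchange family} of shape
$\mu$ consists of Laurent polynomials $A_\nu(x_1,\dots,x_n)$ for $\nu\in W\mu$,
extended by $A_{\nu+c\delta}=q^cA_\nu$, with the following properties.
\begin{enumerate}
\item[(E1)] For $n\geq1$ and $0\le i\le n$, we have $s_iA_\nu=A_\nu$ if $s_i\nu=\nu$, and
\[
A_\nu+A_{s_i\nu}=(1+s_i)(\beta_iA_\nu)\qquad\text{if $\nu$ is $i$-positive.}
\]
\item[(E2)] Each exponent of $A_\nu$ lies in $P_\mu$, and every face of $P_\mu$
containing it contains $\nu$.
\item[(E3)] The coefficient of $x^\mu$ in $A_\mu$ is $1$.
\end{enumerate}
Its \emph{sum} is $\chi=\sum_{\nu\in W\mu}A_\nu$. By (E1), $\chi$ is $W$-invariant.
\end{definition}

\begin{proposition}\label{prop:family}
The polynomials \eqref{eq:A} form an exchange family of shape $\mu$.
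\end{proposition}

\begin{proof}
Property (E2) is Lemma~\ref{lem:string}(c). Property (E3) holds because
$\pi_{\varpi_1}\otimes\dots\otimes\pi_{\varpi_r}$ is the only vertex of weight $\mu$.
At an end of kind $\sD$, composing paths with $s_i$ commutes with $R$, hence with
$\iota$. So $s_iA_\nu=A_{s_i\nu}$, which is (E1).

Suppose now that $s_i=r_i$ and $\langle\nu,\alpha_i^\vee\rangle\ge0$. By
Lemma~\ref{lem:string}, the vertices with $\iota\in\{\nu,s_i\nu\}$ form a union of
$i$-strings. On each string, either $\iota=\nu$ throughout, or $\iota=\nu$ at the top
and $\iota=s_i\nu$ elsewhere. The character of a string is $s_i$-invariant. The
Demazure operator $g\mapsto(1+s_i)(\beta_ig)$ fixes this character, and sends the top
monomial to it. This gives (E1).
\end{proof}

\subsection{Two properties of exchange families}

In this subsection, $(A_\nu)$ is an exchange family of shape $\mu$ with sum $\chi$,
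and $\mu_1=m>0$.

\begin{lemma}\label{lem:rank}
The degree of $\chi$ in $x_1$ is at most $m$. The coefficient of $x_1^m$ is the sum of
an exchange family of shape $\bar\mu=(\mu_2,\dots,\mu_n)$ in rank $n-1$.
\end{lemma}

\begin{proof}
By (E2), the degree of $A_\nu$ in $x_i$ is at most $m$, and $x_i^m$ occurs only if
$\nu_i=m$. For $\nu\in W_{n-1}\bar\mu$, let $\nu^{(i)}$ be $\nu$ with $m$ inserted in
position $i$. Let $\bar A_\nu$ be the coefficient of $x_i^m$ in $A_{\nu^{(i)}}$, with
the other variables renamed $x_1,\dots,x_{n-1}$ in order.

This does not depend on $i$. Indeed, $A_{\nu^{(i)}}+A_{\nu^{(i+1)}}$ is $s_i$-invariant
by (E1). Either its two terms are equal, or $x_i^m$ occurs only in the first and
$x_{i+1}^m$ only in the second.

Taking $i=n$ gives the relation (E1) of index $0$ for $(\bar A_\nu)$, and taking $i=1$
gives the others. Properties (E2) and (E3) are inherited, because
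$\{m\}\times P_{\bar\mu}$ is a face of $P_\mu$. Finally, the coefficient of $x_1^m$ in
$\chi$ is $\sum_\nu\bar A_\nu$.
\end{proof}

Put $\zeta(z)=z+z^{-1}$. For a $W$-invariant Laurent polynomial $g$, define
\begin{equation}\label{eq:M}
\cM g=\sum_{i=1}^n\ \sum_{z=x_i^{\pm1}}
\frac{\beta_T(z)\,\beta_S(z/p)\,z^{n-1}}{\prod_{k\ne i}\bigl(\zeta(z)-\zeta(x_k)\bigr)}
\,\bigl(g|_{x_i\to z/q}-g\bigr).
\end{equation}

\begin{lemma}\label{lem:eigenX}
We have $\cM\chi=(q^{-m}-1)\chi$.
\end{lemma}

\begin{proof}
Put $Lg=\beta_S(x_1/p)(s_0g-g)=(1+s_0)(\beta_0g)-(\beta_0+s_0\beta_0)g$. This operator
kills $s_0$-invariants, in particular the $A_\nu$ with $\nu_1=0$. If $\nu_1>0$, let
$\nu^-=(-\nu_1,\nu_2,\dots,\nu_n)$, so that $A_{s_0\nu^-}=q^{-\nu_1}A_\nu$. By (E1), $L$
kills $A_{\nu^-}+q^{-\nu_1}A_\nu$. Also $LA_{\nu^-}=q^{-\nu_1}A_\nu$, with an extra term
$-A_{\nu^-}$ if $S=\sD$. Since $L(A_{\nu^-}+A_\nu)=(1-q^{\nu_1})LA_{\nu^-}$, we obtain
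\begin{equation}\label{eq:L}
L\chi=\sum_{\nu_1>0}(q^{-\nu_1}-1)A_\nu,
\end{equation}
up to a combination of the $A_\nu$ with $\nu_1<0$ if $S=\sD$.

If $n=1$ and $T=\sD$, then $S=\sC$ and
$\cM\chi=(1+s_1)L\chi=(q^{-m}-1)(A_{m}+A_{-m})$, as required. Otherwise we apply the
symmetrizer
\[
J_ng=\sum_{w\in W_n}w(\Delta g),\qquad
\Delta=\prod_i\beta_T(x_i)\prod_{i<k}\frac{x_i}{\zeta(x_i)-\zeta(x_k)}.
\]
For $1\le i\le n$ the function $\Delta/\beta_i$ is $s_i$-invariant, so
$J_n\bigl((1+s_i)(\beta_ig)\bigr)=J_n\bigl((\beta_i+s_i\beta_i)g\bigr)$. For
$i$-positive $\nu$, (E1) therefore gives $J_nA_{s_i\nu}=0$, except that
$J_nA_{s_n\nu}=J_nA_\nu$ when $T=\sD$. Hence $J_nA_\nu=0$ unless $\nu=\mu$, or $T=\sD$
and $\nu=s_n\mu$. In both cases $\nu_1=m$, so \eqref{eq:L} gives
\[
J_nL\chi=(q^{-m}-1)\,J_n\chi=(q^{-m}-1)\,J_n(1)\,\chi .
\]
On the other hand, $L\chi$ is invariant under the signed permutations of
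$x_2,\dots,x_n$. Summing over these first gives $J_nL\chi=J_{n-1}(1)\,\cM\chi$. By
Weyl's denominator formula, $J_n(1)$ and $J_{n-1}(1)$ both equal $2$ if $T=\sD$, and
both equal $1$ otherwise.
\end{proof}

\section{The dual Cauchy kernel}\label{sec:kernel}

Let $y_1,\dots,y_m$ be new variables, and put
\[
E(z)=\prod_{i=1}^n\bigl(\zeta(z)-\zeta(x_i)\bigr),\qquad
a(z)=\frac{1-q/z}{1-1/z},\qquad
c(z)=\beta_T(z)\,\beta_S(z/p)\,(1-q/z^2),
\]
\[
\Pi=\prod_{j=1}^mE(y_j),\qquad
\Omega=\prod_j\frac1{c(y_j)}\ \prod_{j<l}\frac1{a(y_j/y_l)\,a(y_jy_l)}.
\]
We expand functions of $y$ as Laurent series in $y_2/y_1,\dots,y_m/y_{m-1},1/y_m$, and
write $[y^\gamma]$ for the coefficient of $y^\gamma$. For $\mu\subseteq(m^n)$, define
the $W$-invariant Laurent polynomial
\[
F_\mu(x)=(-1)^{|\mu|}\,[y^{\wh\mu}]\,\Omega\,\Pi .
\]

\begin{lemma}\label{lem:eigenK}
If $\mu_1=m>0$, then $\cM F_\mu=(q^{-m}-1)F_\mu$.
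\end{lemma}

\begin{proof}
Consider the rational function
\[
\Phi(z)=\beta_T(z)\,\beta_S(z/p)\,(1-z^{-2})\,\frac{z^n}{E(z)}
\left(\prod_{j=1}^m\frac{\zeta(z/q)-\zeta(y_j)}{\zeta(z)-\zeta(y_j)}-1\right).
\]
The poles of $\beta_T(z)$ are cancelled by $1-z^{-2}$. Those of $\beta_S(z/p)$ are
cancelled by the last factor, which vanishes when $z^2=q$. We have
$\Phi(\infty)=q^{-m}-1$, and $\Phi(0)=0$ because $(S,T)\ne(\sD,\sD)$. So the residues
of $\Phi(z)\,dz/z$ at the simple poles $x_i^{\pm1}$ and $y_j^{\pm1}$ add up to
$q^{-m}-1$. Since $\zeta'(z)=1-z^{-2}$, those at the $x_i^{\pm1}$ add up to
$(\cM\Pi)/\Pi$. For the others we use
\[
\zeta(z/q)-\zeta(z)=(q^{-1}-1)\,z\,(1-q/z^2),\qquad
\frac{\zeta(z/q)-\zeta(y_l)}{\zeta(z)-\zeta(y_l)}=q^{-1}a(z/y_l)\,a(zy_l).
\]
After multiplication by $\Pi$, the result is
\begin{equation}\label{eq:kernel}
(q^{-m}-1)\Pi-\cM\Pi=q^{-m}(1-q)\sum_{j=1}^m\ \sum_{z=y_j^{\pm1}}
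z^nc(z)\prod_{l\ne j}a(z/y_l)\,a(zy_l)\,E(y_l).
\end{equation}

Multiply a term on the right by $\Omega$ and keep the factors that involve $y_j$. Put
$\theta(z)=a(1/z)/a(z)=(q-1/z)/(1-q/z)$, which is a power series in $1/z$. For $z=y_j$
and $z=y_j^{-1}$ respectively, these factors are
\[
y_j^{\,n}\prod_{l<j}\theta(y_l/y_j)
\qquad\text{and}\qquad
y_j^{-n}\,\frac{c(1/y_j)}{c(y_j)}\prod_{l\ne j}\theta(y_jy_l)\prod_{l>j}\theta(y_j/y_l).
\]
For our six pairs $(S,T)$, the function $c$ has no pole at $0$, and $c(\infty)=1$. So
the exponents of $y_j$ are at least $n$ in the first expression and at most $-n$ in the
second. As $\mu_1=m$, we have $0\le\wh\mu_j<n$ for all $j$. Hence no term contributes
to the coefficient of $y^{\wh\mu}$.
\end{proof}

\begin{theorem}\label{th:sum}
The sum $\chi$ of any exchange family of shape $\mu\subseteq(m^n)$ is $F_\mu$.
\end{theorem}

\begin{proof}
We use induction on $n+m$. If $m=0$, both sides equal $1$.

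Suppose that $\mu_1<m$, which includes the case $n=0$. Then $\wh\mu_1=n$. Now
$E(y_1)$ has leading term $y_1^n$, and $\Omega$ is a power series in $1/y_1$ whose
constant term is the function $\Omega$ of $y_2,\dots,y_m$. So $F_\mu$ does not change
when $m$ is replaced by $m-1$, and the induction hypothesis applies.

Suppose that $\mu_1=m$. The degree of $F_\mu$ in $x_1$ is at most $m$. Its coefficient
of $x_1^m$ is $F_{\bar\mu}$, because $\mu\subseteq(m^n)$ and
$\bar\mu\subseteq(m^{n-1})$ give the same partition $\wh\mu$. By Lemma~\ref{lem:rank}
and induction, $g=\chi-F_\mu$ has degree less than $m$ in $x_1$. By
Lemmas~\ref{lem:eigenX} and~\ref{lem:eigenK}, $\cM g=(q^{-m}-1)g$.

Assume that $g\neq0$, with degree $k<m$ in $x_1$, and let $x_1\to\infty$ in
\eqref{eq:M}. The fraction with $z=x_1$ tends to $1$ and all the others tend to $0$. So
$\cM g/g$ tends to $q^{-k}-1\ne q^{-m}-1$, a contradiction.
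\end{proof}

\section{The \texorpdfstring{$X=K$}{X=K} phenomenon}\label{sec:XK}

\subsection{The general formula}\label{sec:general}

Let $\ch_\la$ be the Weyl character of type $T$. If $T=\sD$ and the last coordinate of
$\la$ is positive, we take instead the sum of the Weyl characters of $\la$ and $\la^*$.
Weyl's formula reads
\[
\ch_\la(x)=\frac{\det\bigl(\psi_{\la_i+n-i}(x_k)\bigr)}{\prod_{i<k}\bigl(\zeta(x_i)-\zeta(x_k)\bigr)},
\]
where $\psi_0=1$ and $\psi_k(z)=\beta_T(z)z^k+\beta_T(1/z)z^{-k}$ for $k>0$. Each
$\psi_k$ is a monic polynomial of degree $k$ in $\zeta(z)$. So the determinant of
$\psi_{n+m-1},\dots,\psi_0$ at the points $y_1,\dots,y_m,x_1,\dots,x_n$ is a Vandermonde
determinant. Its Laplace expansion is the classical dual Cauchy identity (cf.\
\cite{BG})
\[
\Pi=\sum_{\la\subseteq(m^n)}(-1)^{|\la|}\,\ch_\la(x)\,\ch_{\wh\la}(y).
\]
The sum of the family \eqref{eq:A} is $\sum_\la X_{\la,\mu}\ch_\la(x)$. By
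Proposition~\ref{prop:family} and Theorem~\ref{th:sum}, we conclude that
$X_{\la,\mu}=(-1)^{|\la|+|\mu|}[y^{\wh\mu}]\,\Omega\,\ch_{\wh\la}(y)$.

Now $\Omega$ is the product of the Weyl denominator $\prod_{\alpha>0}(1-y^{-\alpha})$ of
type $T_m$ and a series $\sum_\eta\cP_S(\eta)y^{-\eta}$. Indeed,
$\beta_S(z/p)(1-q/z^2)$ equals $1+p/z$, $1$ or $1-q/z^2$ for $S=\sB,\sC,\sD$, so that
\[
\cP_\sB=\cP^{B_m}_{-p,q},\qquad
\cP_\sC=\cP^{D_m}_q=\cP^{B_m}_{0,q}=\cP^{C_m}_{0,q},\qquad
\cP_\sD=\cP^{C_m}_{q,q}.
\]
With $w$ running over the Weyl group of type $T_m$, Weyl's formula gives
\begin{equation}\label{eq:general}
X_{\la,\mu}=(-1)^{|\la|+|\mu|}\sum_w\det(w)\,
\cP_S\bigl(w(\wh\la+\rho^{T_m})-\wh\mu-\rho^{T_m}\bigr).
\end{equation}
If $T=\sD$ and $\wh\la_m>0$, the same expression with $\wh\la^*$ in place of $\wh\la$
must be added.

Take $m=1$ and $\mu=(1^k)$. Then \eqref{eq:general} says that the column of height $k$
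has one classical component for each highest weight $(1^{k-j})$, with $0\le j\le k$ if
$S=\sB$, with $j$ also even if $S=\sD$, and with $j=0$ if $S=\sC$. (If $T=\sD$ and
$k=n$, there is also the mirror image of this component.) The energy on it is $j/2$,
which is the customary value. The spin crystal is classically connected and has $d=0$.
This is the check announced after \eqref{eq:D}.

\subsection{Types \texorpdfstring{$A_{2n-1}^{(2)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$,
$D_{n+1}^{(2)}$ and $A_{2n}^{(2,\dagger)}$}{with classical part B or C}}

For $(\sB,\sB)$, formula \eqref{eq:general} is the stated identity.

If $T=\sC$ or $\sD$, the coordinate sum $|\eta|$ of each argument $\eta$ in
\eqref{eq:general} has the parity of $|\la|+|\mu|$. The functions $\cP_\sC$ and
$\cP_\sD$ vanish when $|\eta|$ is odd, so the sign can be dropped. This gives
$K^{C_m}_{\wh\la,\wh\mu}(q,q)$ for $(\sD,\sC)$ and $K^{C_m}_{\wh\la,\wh\mu}(0,q)$ for
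$(\sC,\sC)$. For $(\sB,\sC)$, we use $(-1)^{|\eta|}\cP_\sB(\eta)=\cP^{B_m}_{p,q}(\eta)$
and $\rho^{C_m}=\rho^{B_m}+\omega$ to get $K^{B_m}_{\wh\la+\omega,\wh\mu+\omega}(p,q)$.

If $S=\sC$ and $T\neq\sD$, write $\rho^{T_m}=\rho^{D_m}+\xi$, with $\xi=\omega$ for
$T=\sB$ and $\xi=2\omega$ for $T=\sC$. Splitting the sum in \eqref{eq:general} into the
two cosets of the Weyl group of $D_m$ turns it into
\[
K^{D_m}_{\wh\la+\xi,\wh\mu+\xi}(q)-K^{D_m}_{\wh\la+\xi,(\wh\mu+\xi)^*}(q).
\]
For $(\sC,\sC)$ this is the second expression in Table~\ref{table}. For $(\sC,\sB)$, the
first term vanishes when $|\la|+|\mu|$ is odd and the second when it is even, since the
roots of $D_m$ have even coordinate sum. This gives the row $A_{2n}^{(2,\dagger)}$.

\subsection{Type \texorpdfstring{$A_{2n-1}^{(2,\dagger)}$}{A(2n-1)(2) dagger}}\label{sec:fold}

Here \eqref{eq:general} reads
\begin{equation}\label{eq:all}
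X_{\la,\mu}=\begin{cases}
K^{D_m}_{\wh\la,\wh\mu}(q)&\text{if }\la_n>0,\\[3pt]
K^{D_m}_{\wh\la,\wh\mu}(q)+K^{D_m}_{\wh\la,\wh\mu^*}(q)&\text{if }\la_n=0.
\end{cases}
\end{equation}
The automorphism $s_n$ preserves the energy. If $\la_n>0$, it exchanges no two vertices
of weight $\la$, so $\overline X_{\la,\mu}=X_{\la,\mu}$. If $\la_n=0$, then
$\overline X_{\la,\mu}=\frac12(X_{\la,\mu}+X^{\rm fix}_{\la,\mu})$, where $X^{\rm fix}$
counts only the vertices fixed by $s_n$. It remains to prove that
\begin{equation}\label{eq:fix}
X^{\rm fix}_{\la,\mu}=K^{D_m}_{\wh\la,\wh\mu}(q)-K^{D_m}_{\wh\la,\wh\mu^*}(q).
\end{equation}
A path is fixed when its last coordinate is identically zero. If $\mu_n>0$, there are no
fixed vertices and $\wh\mu^*=\wh\mu$, so both sides vanish.

Let $\mu_n=0$. On a fixed path, the functions $h$ for the orthogonal roots
$\alpha_{n-1}$ and $\alpha_n$ coincide, so $f_{n-1}f_n$ is the root operator of
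$\alpha_{n-1}+\alpha_n=2v_{n-1}$. The roots $\alpha_0,\dots,\alpha_{n-2},2v_{n-1}$ are the
simple roots of $C_{n-1}^{(1)}$, and their root operators preserve the fixed paths. A
column of height less than $n$ is classically connected, so these operators raise each
of its fixed paths to a straight path. By Theorem~\ref{th:paths}, the fixed vertices of
$B_\mu$ thus form the crystal $B_\mu$ of type $C_{n-1}^{(1)}$. By uniqueness, $R$
restricts to the $R$-matrix of that type, and so the energies agree. In rank $n-1$, the
partitions $\wh\la$ and $\wh\mu$ become $\wh\la-2\omega$ and $\wh\mu-2\omega$. Hence
\eqref{eq:fix} is the row $C_{n-1}^{(1)}$ of Table~\ref{table}.

\subsection{Type \texorpdfstring{$A_{n-1}^{(1)}$}{A(n-1)(1)}}\label{sec:A}

The same proof works without the two ends. Lemma~\ref{lem:string} already covers this
type. In (E1) we keep the relations with $0<i<n$, and add $\tau A_\nu=A_{\tau\nu}$. Here
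$\tau$ is the diagram rotation, given by $v_i\mapsto v_{i+1}$ for $i<n$ and
$v_n\mapsto v_1-\delta$. The crystal satisfies this relation because $\tau$ commutes with
$R$. The relation passes to rank $n-1$ in Lemma~\ref{lem:rank} because
$\tau(\nu^{(1)})=(\tau\nu)^{(2)}$.

In the definitions of $\cM$, $\Delta$, $E$, $\Omega$ and $\Phi$, take $\zeta(z)=z$, omit
the factors $\beta_S$, $\beta_T$, $1-z^{-2}$, $c$ and $a(y_jy_l)$, and keep only the terms
$z=x_i$. Equation \eqref{eq:L} becomes
\[
\chi|_{x_1\to x_1/q}-\chi=\tau\chi-\chi=\sum_\nu(q^{-\nu_1}-1)A_\nu .
\]
As $J_nA_\nu=0$ for $\nu\ne\mu$, Lemma~\ref{lem:eigenX} follows. The right side of
\eqref{eq:kernel} becomes $q^{-m}(1-q)\sum_jy_j^n\prod_{l\ne j}a(y_j/y_l)E(y_l)$, and
Lemma~\ref{lem:eigenK} and Theorem~\ref{th:sum} follow as before. The dual Cauchy identity
holds with $\psi_k(z)=z^k$, and gives $X_{\la,\mu}=K^{A_{m-1}}_{\wh\la,\wh\mu}(q)$; there
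is no sign, as both sides vanish unless $|\la|=|\mu|$. This equals
$K^{A_{m-1}}_{\la',\mu'}(q)$, since $K^{A_{m-1}}$ is invariant under
$\gamma\mapsto(n-\gamma_m,\dots,n-\gamma_1)$. The proof of the Main Theorem is
complete.\qed

\section{Two worked examples}\label{sec:ex}

\subsection{Type \texorpdfstring{$C_1^{(1)}$}{C1(1)}}
Take $m=2$ and $\mu=(2)$. The column has two vertices $+$ and $-$, and the only vertex of
$B_\mu$ with nonzero energy is $+\otimes-$. Sorting by the first factor gives
$A_2=x^2+q$ and $A_{-2}=1+x^{-2}$. Both $A_2+A_{-2}$ and $A_{-2}+q^{-2}A_2$ have the
symmetry predicted by (E1), under $x\mapsto1/x$ and $x\mapsto q/x$ respectively. The sum
is $\chi=\ch_{(2)}+q\,\ch_{(0)}$, and indeed $K^{C_2}_{(1,1),(0,0)}(0,q)=q$.

\subsection{Type \texorpdfstring{$A_5^{(2,\dagger)}$}{A5(2) dagger}}
Take $n=3$, $m=2$, $\mu=(2,2,0)$ and $\la=(1,1,0)$, so that $\wh\la=(3,1)$ and
$\wh\mu=(1,1)$. The column of height $2$ is the adjoint crystal of
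$\mathfrak{so}_6\cong\mathfrak{sl}_4$, which occurs twice in its tensor square. Weight
multiplicities of type $D_2$ are at most $1$, so $X_{\la,\mu}$ cannot equal
$K^{D_2}_{\wh\la,\wh\mu}(q)$. Formula \eqref{eq:all} gives $X_{\la,\mu}=2q^2$. The
automorphism exchanges the two vertices, and
$\overline X_{\la,\mu}=q^2=K^{D_2}_{\wh\la,\wh\mu}(q)$.

\section{The remaining types}

The pairs $(\sD,\sB)$, $(\sB,\sD)$ and $(\sD,\sD)$ give the types $B_n^{(1)}$,
$B_n^{(1,\dagger)}$ and $D_n^{(1)}$, which are left open in \cite{GILL}. If all columns
have height at most $n-2$, then \eqref{eq:general} holds for them too, with the same
proof. The weights $\varpi_j$ end in $0$, so it does not matter that in type $D_n^{(1)}$
the $r_i$ generate only the even signed permutations. Moreover $\wh\mu_j\ge2$ for all
$j$, so the induction uses $\cM$ only in ranks $n\ge3$. In those ranks, $\Phi(0)=0$ and
the limits at the end of the proof of Theorem~\ref{th:sum} hold for every pair $(S,T)$.
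The function $c$ now has a pole of order at most $2$ at $0$, so the terms $z=y_j^{-1}$ in
Lemma~\ref{lem:eigenK} still contain only negative powers of $y_j$. We have not treated
taller columns in these types.

\begin{thebibliography}{99}

\bibitem{AK} T.~Akasaka and M.~Kashiwara, \emph{Finite-dimensional representations of
quantum affine algebras}, Publ. RIMS \textbf{33} (1997), 839--867.

\bibitem{BG} D.~Bump and A.~Gamburd, \emph{On the averages of characteristic polynomials
from classical groups}, Comm. Math. Phys. \textbf{265} (2006).

\bibitem{CKL} H.~Choi, D.~Kim and S.~J.~Lee, \emph{Lusztig $q$-weight multiplicities and
Kirillov-Reshetikhin crystals}, arXiv:2412.20757.

\bibitem{GILL} T.~Gerber, B.~Ion, C.~Lecouvey and C.~Lenart, \emph{Quantized Howe-type
dualities via Koornwinder polynomials and the $X=K$ phenomenon}, arXiv:2607.03966.

\bibitem{HKOTT} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Z.~Tsuboi, \emph{Paths,
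crystals and fermionic formulae}, in MathPhys Odyssey 2001, Birkh\"auser, 2002.

\bibitem{Ion} B.~Ion, \emph{Nonsymmetric Macdonald polynomials and Demazure characters},
Duke Math. J. \textbf{116} (2003).

\bibitem{Kas} M.~Kashiwara, \emph{On level-zero representations of quantized affine
algebras}, Duke Math. J. \textbf{112} (2002); arXiv:math/0010293.

\bibitem{KNS} Y.~Komori, M.~Noumi and J.~Shiraishi, \emph{Kernel functions for difference
operators of Ruijsenaars type and their applications}, SIGMA \textbf{5} (2009), 054.

\bibitem{Koo} T.~H.~Koornwinder, \emph{Askey-Wilson polynomials for root systems of type
$BC$}, Contemp. Math. \textbf{138} (1992).

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Keys and standard bases}, in
Invariant Theory and Tableaux, Springer, 1990.

\bibitem{LOS} C.~Lecouvey, M.~Okado and M.~Shimozono, \emph{Affine crystals,
one-dimensional sums and parabolic Lusztig $q$-analogues}, Math. Z. \textbf{271} (2012).

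\bibitem{LNSSS2} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and M.~Shimozono, \emph{A
uniform model for Kirillov-Reshetikhin crystals II. Alcove model, path model, and $P=X$},
Int. Math. Res. Not. (2017); arXiv:1402.2203.

\bibitem{LNSSS3} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and M.~Shimozono, \emph{A
uniform model for Kirillov-Reshetikhin crystals III: Nonsymmetric Macdonald polynomials at
$t=0$ and Demazure characters}, Transform. Groups \textbf{22} (2017); arXiv:1511.00465.

\bibitem{L94} P.~Littelmann, \emph{A Littlewood-Richardson rule for symmetrizable Kac-Moody
algebras}, Invent. Math. \textbf{116} (1994).

\bibitem{L95} P.~Littelmann, \emph{Paths and root operators in representation theory}, Ann.
of Math. \textbf{142} (1995).

\bibitem{Lus} G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of
weight multiplicities}, Ast\'erisque \textbf{101--102} (1983).

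\bibitem{Mim} K.~Mimachi, \emph{A duality of Macdonald-Koornwinder polynomials and its
application to integral representations}, Duke Math. J. \textbf{107} (2001).

\bibitem{NS01} S.~Naito and D.~Sagaki, \emph{Lakshmibai-Seshadri paths fixed by a diagram
automorphism}, J. Algebra \textbf{245} (2001).

\bibitem{NS03} S.~Naito and D.~Sagaki, \emph{Path model for a level-zero extremal weight
module over a quantum affine algebra}, Int. Math. Res. Not. (2003); arXiv:math/0210450.

\bibitem{NS06} S.~Naito and D.~Sagaki, \emph{Path model for a level-zero extremal weight
module over a quantum affine algebra II}, Adv. Math. \textbf{200} (2006).

\bibitem{NS08} S.~Naito and D.~Sagaki, \emph{Lakshmibai-Seshadri paths of level-zero shape
and one-dimensional sums associated to level-zero fundamental representations}, Compos.
Math. \textbf{144} (2008); arXiv:math/0602417.

\bibitem{NY} A.~Nakayashiki and Y.~Yamada, \emph{Kostka polynomials and energy functions in
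solvable lattice models}, Selecta Math. \textbf{3} (1997).

\bibitem{Nou} M.~Noumi, \emph{Macdonald-Koornwinder polynomials and affine Hecke rings} (in
Japanese), RIMS K\^oky\^uroku \textbf{919} (1995).

\bibitem{RW} E.~M.~Rains and S.~O.~Warnaar, \emph{Bounded Littlewood identities}, Mem. Amer.
Math. Soc. \textbf{270} (2021).

\bibitem{ST} A.~Schilling and P.~Tingley, \emph{Demazure crystals, Kirillov-Reshetikhin
crystals, and the energy function}, Electron. J. Combin. \textbf{19} (2012);
arXiv:1104.2359.

\end{thebibliography}

\end{document}
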